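\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lw}{\mathrm{Lw}^{\cong}}
\newcommand{\Sp}{\mathrm{Sp}^{\cong}}
\newcommand{\llp}{{}^{\perp}}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
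\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Model Structures on Pro-Categories without Pro-Admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnea and Schlank constructed a model structure on the pro-category of a homotopically small weak fibration category, assuming that the levelwise weak equivalences have the two out of three property. We remove this assumption, which is known as pro-admissibility. The pro-category of every small or accessible weak fibration category, and in particular of every combinatorial model category, has a model structure whose weak equivalences are generated by the levelwise ones. It agrees with that of Barnea and Schlank whenever their theorem applies. For a general homotopically small weak fibration category we find the size condition that is necessary and sufficient for its existence, and we show that this condition can fail. With no hypothesis at all, inverting the levelwise weak equivalences yields the pro-category of the underlying $\infty$-category. We also show that the rational model structure on simplicial sets is not pro-admissible, and that its pro-category has no strict model structure.
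\end{abstract}

\tableofcontents

\section{Introduction: The Two out of Three Property}

A weak fibration category has roughly half of the structure of a model category. Barnea and Schlank \cite{BS} showed that the other half can often be recovered by passing to pro-objects. In this paper we remove the main hypothesis from their theorem. We start by recalling its statement.

\begin{define}
A \emph{weak fibration category} is a finitely complete category $\cC$ with subcategories $\cW$ of \emph{weak equivalences} and $\cF$ of \emph{fibrations}, both containing the isomorphisms, such that:
\begin{enumerate}
\item $\cW$ has the two out of three property.
\item $\cF$ and $\cF\cap\cW$ are stable under base change.
\item Each morphism is a weak equivalence followed by a fibration.
\end{enumerate}
We write $\cF_0$ for the class of fibrations between fibrant objects, and $\cC_\infty$ for the $\infty$-categorical localization of $\cC$ at $\cW$.
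\end{define}

For a class $M$ of maps in $\cC$, let $\Lw(M)$ consist of the maps in $\Pro(\cC)$ isomorphic to natural transformations with all components in $M$. Let $\llp M$ consist of the maps in $\Pro(\cC)$ with the left lifting property against $M$. One calls $\cC$ \emph{pro-admissible} if $\Lw(\cW)$ has the two out of three property. The size condition \emph{homotopically small} is recalled in Definition \ref{d:dense}. It holds for all small weak fibration categories and all model categories.

\begin{thm}[{Barnea--Schlank \cite[Theorem 4.18]{BS}}]\label{t:BS}
If $\cC$ is homotopically small and pro-admissible, then $\Pro(\cC)$ has a model structure with weak equivalences $\Lw(\cW)$, cofibrations $\llp(\cF\cap\cW)$ and acyclic cofibrations $\llp\cF$.
\end{thm}

Pro-admissibility is the hypothesis that is hard to check. Let $\bW$ be the smallest class of maps in $\Pro(\cC)$ that contains $\Lw(\cW)$ and has the two out of three property. This is the smallest conceivable class of weak equivalences, and our main result says that it works (see Theorem \ref{t:model} and Propositions \ref{p:compare} and \ref{p:classes}).

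\begin{thm}\label{t:intro}
Let $\cC$ be any of the following:
\begin{enumerate}
\item An essentially small weak fibration category.
\item An accessible weak fibration category.
\item A combinatorial model category, or the opposite of one.
\item A left proper model category.
\item A homotopically small pro-admissible weak fibration category.
\end{enumerate}
Then $\Pro(\cC)$ has a model structure with weak equivalences $\bW$ and acyclic cofibrations $\llp(\cF_0\cup(\cF\cap\cW))$. In case (5) it is the model structure of Theorem \ref{t:BS}.
\end{thm}

\begin{rem}\
\begin{enumerate}
\item In case (1) the opposite model category is combinatorial. Dually, the ind-category of every small weak cofibration category is a combinatorial model category.
\item If $\cC$ is right proper, the fibrations are still those described in \cite{BS}. If $\cC$ is a left proper model category, the cofibrations are.
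\end{enumerate}
\end{rem}

All five cases come from a single criterion. It is a solution set condition for certain countable diagrams, which we call being \emph{tower small} (Definition \ref{d:towersmall}).

\begin{thm}[see Theorem \ref{t:model}]
Let $\cC$ be homotopically small. The model structure described in Theorem \ref{t:intro} exists if and only if $\cC$ is tower small.
\end{thm}

The homotopy theory determined by $\bW$ is always the expected one.

\begin{thm}[see Theorem \ref{t:infty}]\label{t:intro_infty}
For every weak fibration category $\cC$, the $\infty$-categorical localization of $\Pro(\cC)$ at $\Lw(\cW)$ is $\Pro(\cC_\infty)$. In particular, $\Ho(\cC)\to\Ho(\Pro(\cC))$ is fully faithful.
\end{thm}

Barnea and Schlank remark that they know no relative category that fails to be pro-admissible \cite[Remark 4.11]{BS}. In the introduction of \cite{BS2} they note that they know no model category whose pro-category lacks the \emph{strict} model structure, that is, the one with cofibrations $\llp(\cF\cap\cW)$ and acyclic cofibrations $\llp\cF$. We give an example of both. We also show that homotopical smallness alone is not enough, however the three classes of maps are chosen.

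\begin{thm}[see Propositions \ref{p:rational} and \ref{p:large}]\
\begin{enumerate}
\item The rational homology model structure on simplicial sets is not pro-admissible, and its pro-category has no strict model structure.
\item There is a homotopically small weak fibration category $\cC$, with all objects fibrant, such that no model structure on $\Pro(\cC)$ has a class of weak equivalences that contains $\Lw(\cW)$ and meets $\cC$ in $\cW$.
\end{enumerate}
\end{thm}

The idea of the construction is as follows. A tower of fibrant objects whose transition maps are null in $\cC_\infty$ is homotopically trivial, but it need not be isomorphic to a tower of contractible objects. We add such towers, in a relative form, to the generating acyclic fibrations. For this to work their base changes must be homotopically trivial as well, even over objects that are not fibrant. This holds because, over a fibrant base, a null homotopy is recorded by a finite diagram involving acyclic fibrations, and that diagram can be pulled back along any map.

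The strict model structure goes back to Edwards and Hastings \cite{EH}, and Isaksen \cite{Isa} constructed it for proper model categories. Further sufficient conditions for pro-admissibility appear in \cite{BS3} and \cite{Bar}. Barnea, Harpaz and Horel \cite{BHH} identified the underlying $\infty$-category of $\Pro(\cC)$ with $\Pro(\cC_\infty)$, assuming that a model structure of the strict type exists. The closest earlier result that avoids pro-admissibility is due to Blom and Moerdijk \cite{BM}. They treat small simplicial categories with a compatible family of fibrant test objects, and define weak equivalences by mapping into these objects. Our use of mapping spaces and of $\cF_0$ is in the same spirit, but requires no enrichment. Henry \cite{Hen} completes a small cylinder category to a semi-model category. Among our tools, Proposition \ref{p:approx} is modeled on the density argument in J. Smith's recognition theorem \cite{Bek}. The iteration in Proposition \ref{p:weak_factor} is that of Cassidy, H\'ebert and Kelly \cite{CHK}, and Proposition \ref{p:soa} is a small object argument for a class of maps, as in Chorny \cite{Cho}.

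\subsection{Organization of the paper}

Section \ref{s:prelim} collects the results that we quote. Section \ref{s:null} introduces null towers and proves their two main properties. In Section \ref{s:factor} we construct the factorizations and identify $\bW$, and in Section \ref{s:model} we prove the main theorem. Section \ref{s:infty} contains the proof of Theorem \ref{t:intro_infty}, and Section \ref{s:examples} the two counterexamples.

\section{Preliminaries on Pro-Categories and Localizations}\label{s:prelim}

In this section we fix our conventions and state the results that we use. We fix a Grothendieck universe, whose elements are called small, and work inside larger ones. Our ordinary categories are locally small, and $\cS$ denotes the $\infty$-category of possibly large spaces. As in \cite[Definition 4.1]{BS}, a \emph{model structure} is required to satisfy only the two out of three, retract, lifting and factorization axioms. A \emph{model category} is also complete and cocomplete. Throughout, $(\cC,\cW,\cF)$ is a weak fibration category.

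\begin{define}[{\cite[Definition 4.12]{BS}}]\label{d:dense}
A \emph{full sub weak fibration category} is a full subcategory $\cC_s\subseteq\cC$ closed under finite limits, on which $\cW$ and $\cF$ restrict to a weak fibration structure. It is \emph{dense} if the following holds for $M=\cF$ and for $M=\cF\cap\cW$. Given $A\to H\to B$ with $A,B\in\cC_s$ and $H\to B$ in $M$, the map $A\to H$ factors through some $H'\in\cC_s$ such that the composite $H'\to B$ is in $M$. We call $\cC$ \emph{homotopically small} if every pro-object has its terms in an essentially small dense $\cC_s$.
\end{define}

For $M=\cF$, a further factorization in $\cC_s$ lets us take $A\to H'$ in $\cW$. If $\cC$ is homotopically small, then every morphism of $\Pro(\cC)$ lies in $\Pro(\cC_s)$ for some essentially small dense $\cC_s$ \cite[Lemma 4.14]{BS}.

A \emph{square} is a morphism of the arrow category $\Pro(\cC)^{[1]}$. A \emph{level map} is a natural transformation of small cofiltered diagrams. In a directed set we have an arrow $s\to t$ when $s\geq t$. A level map $X\to Y$ over a cofinite directed set is a \emph{special $M$-map} if all the matching maps
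$$X_t\to Y_t\times_{\lim_{s<t}Y_s}\lim_{s<t}X_s$$
are in $M$. The maps isomorphic to these form the class $\Sp(M)$. We use the following facts.
\begin{enumerate}
\item[(P1)] $\Pro(\cC)$ is complete, $\Hom(-,D)$ takes cofiltered limits to colimits for $D\in\cC$, and $\Pro(\cC^{[1]})\simeq\Pro(\cC)^{[1]}$. Every morphism is isomorphic to a level map over a cofinite directed set. See \cite[Appendix]{AM}, \cite{BS2} and \cite[Remark 4.19]{BS}.
\item[(P2)] We have $\llp\Sp(M)=\llp M$, and $\Lw(M)$ is closed under retracts. For $M=\cF$ or $\cF\cap\cW$, special $M$-maps are levelwise in $M$. See \cite[Lemmas 2.14, 2.16 and Proposition 2.19]{BS}.
\item[(P3)] Let $M=\cF$ or $\cF\cap\cW$, and suppose that every map of $\cC$ is a map in a class $N$ followed by a map in $M$. Then every level map over a cofinite directed set is a levelwise $N$-map followed by a special $M$-map. This follows by induction from \cite[Lemma 3.10]{BS}.
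\item[(P4)] Let $\cC$ be homotopically small and $M=\cF$ or $\cF\cap\cW$. Then every map in $\Pro(\cC)$ is a map in $\llp M$ followed by a map in $\Sp(M)$. Moreover $\llp\cF\subseteq\Lw(\cW)$. See \cite[Propositions 3.17 and 4.17]{BS}.
\end{enumerate}

For fibrant $B$, let $\cC(B)$ be the category of fibrations with target $B$. It is a category of fibrant objects in the sense of \cite{Bro}. We need three facts about localizations.
\begin{enumerate}
\item[(L1)] The functor $\cC\to\cC_\infty$ preserves pullbacks of maps in $\cF_0$ along maps with fibrant source \cite[Theorem 7.5.18]{Cis}.
\item[(L2)] For fibrant $B$, the functor $\cC(B)_\infty\to(\cC_\infty)_{/B}$ is an equivalence \cite[Theorem 7.5.18 and Corollary 7.6.13]{Cis}.
\item[(L3)] In a category of fibrant objects, every morphism of the homotopy category has the form $gt^{-1}$ with $t$ an acyclic fibration. Two maps $X\to P$ agree in the homotopy category if and only if, after precomposition with some acyclic fibration, they are related by a homotopy into a path object of $P$. This is Brown's description of the homotopy category \cite[Theorem 1]{Bro}.
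\end{enumerate}

Let $\Pro(\cC_\infty)$ be the full subcategory of $\Fun(\cC_\infty,\cS)^{\op}$ on the small cofiltered limits of objects of $\cC_\infty$. For $X\in\Pro(\cC)$, let $\gamma X$ be the left Kan extension of $\Hom(X,-):\cC\to\cS$ to $\cC_\infty$, so that
$$\gamma X(D)=\colim_t\Map_{\cC_\infty}(X_t,D).$$
By (P1), the resulting functor $\gamma:\Pro(\cC)\to\Pro(\cC_\infty)$ preserves cofiltered limits.

\begin{define}
A map in $\Pro(\cC)$ is a \emph{pro-equivalence} if $\gamma$ sends it to an equivalence. We denote the class of pro-equivalences by $\bE$.
\end{define}

The class $\bE$ contains $\Lw(\cW)$, has the two out of three property, and is closed under retracts and cofiltered limits. We shall see in Proposition \ref{p:closure} that $\bE=\bW$.

\section{Null Towers}\label{s:null}

In this section we define the new generating acyclic fibrations. We show that their base changes are pro-equivalences, and that there are enough of them.

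\begin{define}
A square $f\to g$ is \emph{null} if its image under $\gamma$ admits a diagonal filler.
\end{define}

A composite of squares is null as soon as one of its factors is. Being null is unaffected by composing with squares that $\gamma$ sends to equivalences.

\begin{lem}\label{l:filler}\
\begin{enumerate}
\item Let $f=\lim_t f_t$ be a cofiltered limit in $\Pro(\cC)^{[1]}$. If for each $t$ there is $s\to t$ such that $f_s\to f_t$ is null, then $f\in\bE$.
\item Let $f=\{f_t\}$ be a level map in $\bE$ and let $g$ be a map in $\cC$. Then every square $f\to g$ is represented by a null square $f_t\to g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $D\in\cC$. The map of spaces $\gamma f(D)$ is the filtered colimit of the maps $\gamma f_t(D)$. In $\cS$, a lifting problem for $\partial\Delta^n\to\Delta^n$ against $\gamma f(D)$ therefore comes from some stage $t$. A filler for $f_s\to f_t$ solves its image at the stage $s$. Hence $\gamma f(D)$ is an equivalence.

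(2) The space of fillers of $\gamma f\to\gamma g$ is contractible. It is a finite limit of mapping spaces into objects of $\cC_\infty$, so it is the filtered colimit of the spaces of fillers of representing squares $f_t\to g$. One of these must be nonempty.
\end{proof}

\begin{define}
Let $f:X\to Y$ and $p:E\to B$ be maps in $\cC$. A \emph{witness} for a square $f\to p$ is a commutative diagram in $\cC$
$$\xymatrix{X'\ar[r]\ar[d]_{\cF\cap\cW} & K\ar[r]\ar[d]^{\cF\cap\cW} & E\ar[d]^p\\
X\ar[r]_f & Y\ar[r] & B}$$
in which $Y\to B$ is the given map and the top row composes to $X'\to X\to E$.
\end{define}

\begin{lem}\label{l:witness}
A square that has a witness is null. Conversely, a null square $f\to p$ in $\cC$ with $p\in\cF_0$ has a witness.
\end{lem}

\begin{proof}
Given a witness, the square is equivalent in $\cC_\infty$ to one that factors through the equivalence $K\to Y$, so it is null.

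For the converse, factor $Y\to B$ as $Y\to\tilde Y\to B$, and put $P=\tilde Y\times_BE$. Then factor $X\to P$ as $X\to\tilde X\to P$. In both cases we use a weak equivalence followed by a fibration. Thus $\tilde Y$ is fibrant and $\tilde X,P\in\cC(\tilde Y)$. The square from $\tilde X\to\tilde Y$ to $p$ is null. By (L1), this says that $\tilde X\to P$ factors through the terminal object of $(\cC_\infty)_{/\tilde Y}$. By (L2) the same holds in $\Ho(\cC(\tilde Y))$.

By (L3) there are an acyclic fibration $K_0\to\tilde Y$ and a map $K_0\to P$ over $\tilde Y$ such that the two maps $\tilde X\times_{\tilde Y}K_0\to P$ agree in $\Ho(\cC(\tilde Y))$. By (L3) again, there are an acyclic fibration $X_0\to\tilde X\times_{\tilde Y}K_0$ and a homotopy $X_0\to P^I$ over $\tilde Y$ from $X_0\to K_0\to P$ to $X_0\to\tilde X\to P$. Form $K_1=K_0\times_PP^I$ using the first endpoint, and map it to $P$ using the second. The maps $K_1\to\tilde Y$ and $X_0\to\tilde X$ are acyclic fibrations, and $X_0\to K_1\to P$ equals $X_0\to\tilde X\to P$. Hence $X'=X\times_{\tilde X}X_0$ and $K=Y\times_{\tilde Y}K_1$ form a witness.
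\end{proof}

A square from $X\to Y$ to $E\to B$ in $\cC$ is a \emph{Reedy fibration} if $Y\to B$ and $X\to Y\times_BE$ are fibrations. Reedy fibrations are stable under base change.

\begin{define}
A \emph{fibrant tower} is a sequence of Reedy fibrations
$$\cdots\to p_1\to p_0\to p_{-1}=\id_*$$
in $\cC^{[1]}$, regarded as a morphism of $\Pro(\cC)$. It is a \emph{null tower} if all the squares $p_{n+1}\to p_n$ are null. We denote the class of null towers by $\cN$, and we put $J=\cN\cup(\cF\cap\cW)$.
\end{define}

The terms of a fibrant tower lie in $\cF_0$, and the tower is a special $\cF_0$-map.

\begin{prop}\label{p:universal}
Every base change in $\Pro(\cC)$ of a map in $J$ is a pro-equivalence.
\end{prop}

\begin{proof}
A base change of a map in $\cF\cap\cW$ is in $\Lw(\cF\cap\cW)$. So let $j=\{j_n:E_n\to B_n\}$ be a null tower and let $Y\to B$ be any map. After reindexing $Y$, this map is given by a cofinal functor $t\mapsto n(t)$ and a natural transformation $Y_t\to B_{n(t)}$ \cite[Appendix 3.2]{AM}. The base change is then the level map
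$$f_t:Y_t\times_{B_{n(t)}}E_{n(t)}\to Y_t.$$
Given $t$, choose $s\to t$ with $n(s)>n(t)$. By Lemma \ref{l:witness}, the square $j_{n(s)}\to j_{n(t)}$ has a witness $(X',K)$. Pulling $X'$ and $K$ back along $Y_s\to B_{n(s)}$ gives a witness for $f_s\to f_t$. Now apply Lemmas \ref{l:witness} and \ref{l:filler}(1).
\end{proof}

\begin{prop}\label{p:approx}
Let $\cC_s\subseteq\cC$ be dense, for instance $\cC_s=\cC$. Let $e\in\bE$ be a morphism of $\Pro(\cC_s)$ and let $p$ be a fibrant tower in $\cC$. Then every square $e\to p$ factors through a null tower with terms in $\cC_s$.
\end{prop}

\begin{proof}
Write $e$ as a level map $\{e_t\}$ in $\cC_s$. We construct compatible factorizations $e\to j_n\to p_n$ by induction, starting from $j_{-1}=\id_*$. Suppose that $j_{n-1}:E\to B$ has been constructed, and let $r:E^r\to B^r$ be the pullback $j_{n-1}\times_{p_{n-1}}p_n$. Then $r\to j_{n-1}$ is a Reedy fibration. By Lemma \ref{l:filler}(2) we can represent $e\to r$ by a square $e_t\to r$ such that $e_t\to j_{n-1}$ is null. Write $e_t:X\to Y$.

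Density, applied to $Y\to B^r\to B$, gives $Y\to B'\to B^r$ with $B'\in\cC_s$, with $Y\to B'$ in $\cW$ and with $B'\to B$ in $\cF$. Now consider
$$X\to B'\times_{B^r}E^r\to B'\times_BE.$$
The second map is a fibration and the outer objects are in $\cC_s$. Density gives $X\to E'\to B'\times_{B^r}E^r$ with $E'\in\cC_s$, with $X\to E'$ in $\cW$ and with $E'\to B'\times_BE$ in $\cF$.

Let $j_n$ be $E'\to B'$. The square $j_n\to j_{n-1}$ is a Reedy fibration. It is null because $e_t\to j_n$ is a levelwise weak equivalence.
\end{proof}

\section{Factorization of Maps}\label{s:factor}

In this section we construct two factorizations and show that $\bE=\bW$. Only the last proposition needs an assumption on size.

\begin{lem}\label{l:replace}
For every map $f:X\to Y$ in $\Pro(\cC)$ there is a square $f\to Rf$, with both components in $\Lw(\cW)$, such that $Rf:RX\to RY$ is a special $\cF_0$-map.
\end{lem}

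\begin{proof}
Take a level representation over a cofinite directed set. Apply (P3) with $N=\cW$, first to $Y\to *$ and then to $X\to RY$. Each $RY_t$ is fibrant by (P2). The map $\lim_{s<t}RX_s\to\lim_{s<t}RY_s$ is a finite composite of base changes of matching maps, so it is a fibration. Hence the matching maps of $Rf$ have fibrant targets.
\end{proof}

\begin{prop}\label{p:weak_factor}
Every map in $\Pro(\cC)$ is a pro-equivalence followed by a map in $(\llp\cF_0)^\perp$. Consequently $\llp\cF_0\subseteq\bE$.
\end{prop}

\begin{proof}
Let $f^0:X\to Y^0$ be the given map. Having defined $f^k:X\to Y^k$, choose $Rf^k:RX^k\to RY^k$ as in Lemma \ref{l:replace}, and let
$$f^{k+1}:X\to Y^{k+1}=Y^k\times_{RY^k}RX^k$$
be the induced map. By (P2) each map $Y^{k+1}\to Y^k$ lies in $(\llp\cF_0)^\perp$, and hence so does $\lim_kY^k\to Y^0$.

The composite square $f^{k+1}\to f^k\to Rf^k$ has the strict filler $Y^{k+1}\to RX^k$, and $\gamma$ sends $f^k\to Rf^k$ to an equivalence. So $f^{k+1}\to f^k$ is null, and $X\to\lim_kY^k$ is a pro-equivalence by Lemma \ref{l:filler}(1). If $f^0\in\llp\cF_0$, then $f^0$ is a retract of this pro-equivalence.
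\end{proof}

\begin{prop}\label{p:closure}
For every weak fibration category we have $\bE=\bW$.
\end{prop}

\begin{proof}
Clearly $\bW\subseteq\bE$. By Lemma \ref{l:replace} it remains to show that a special $\cF_0$-map $g:X\to Y$ in $\bE$ lies in $\bW$.

Choose a small full sub weak fibration category $\cC_s$ that contains the terms of $g$, and contains a witness for each of its null squares with target in $\cF_0$. Here ``null'' refers to $\cC_\infty$. Such a $\cC_s$ is obtained by adding finite limits, factorizations and witnesses countably many times.

We work in $\Pro(\cC_s)$. It has an initial object $\emptyset$, namely the identity diagram of $\cC_s$. Put $M=\cF\cap\cW\cap\cC_s$. By (P4) we can find
$$\emptyset\to Q\xrightarrow{q}X,\qquad Q\xrightarrow{i}Z\xrightarrow{r}Y,\qquad gq=ri,$$
with $q,r\in\Sp(M)$, and with $\emptyset\to Q$ and $i$ in $\llp M$. Since $q,r\in\Lw(\cW)$, we have $i\in\bE$.

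We claim that $i$ has the left lifting property against every $p:E\to B$ in $\cF_0\cap\cC_s$. Write $i$ as a level map in $\cC_s$. By Lemma \ref{l:filler}(2), a square $i\to p$ is represented by a null square $i_t\to p$, which has a witness $(X',K)$ in $\cC_s$. First lift $Q\to Q_t$ along $X'\to Q_t$. Then extend $Q\to X'\to K$ along $i$ to a map $Z\to K$ over $Z_t$. The composite $Z\to K\to E$ is the required lift.

By (P2), $i$ now has the left lifting property against $g$ and $q$, hence against $gq$. So $gq$ is a retract of $r$, and thus lies in $\Lw(\cW)$. The two out of three property gives $g\in\bW$.
\end{proof}

\begin{define}\label{d:towersmall}
We call $\cC$ \emph{tower small} if every map $f$ in $\Pro(\cC)$ admits a small set of squares $f\to e_\lambda$, with $e_\lambda\in\bE$, such that every square from $f$ to a null tower factors through one of them.
\end{define}

\begin{rem}\label{r:countable}
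Let $f=\{f_t\}$ be a level map over a directed set. A square from $f$ to a tower is represented by a natural transformation out of $\{f_{t_n}\}$, for some sequence $t_0\leq t_1\leq\cdots$. These sequences form a small set. It is therefore enough to check Definition \ref{d:towersmall} for natural transformations between towers of morphisms of $\cC$.
\end{rem}

\begin{prop}\label{p:soa}
Let $\cC$ be homotopically small and tower small. Then every map in $\Pro(\cC)$ is a map in $\llp J$ followed by a map in $(\llp J)^\perp\cap\bE$.
\end{prop}

\begin{proof}
We first show that each map $f$ admits a small set $S_f$ of squares $f\to j$, with $j\in J$, through which every square of this kind factors.

A square from $f$ to a null tower factors through some $e_\lambda$. Choose an essentially small dense $\cC_\lambda$ containing the terms of $e_\lambda$. By Proposition \ref{p:approx} the square factors further through a null tower in $\cC_\lambda$, and up to isomorphism these form a small set. Next, write $f=\{X_t\to Y_t\}$ inside an essentially small dense $\cC_s$. A square from $f$ to an acyclic fibration $H\to B$ factors through some $X_t\to Y_t\times_BH\to Y_t$. By density it factors through an acyclic fibration of $\cC_s$. This gives $S_f$.

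Given $f:X\to Y$, we define maps $f_\alpha:X\to Z_\alpha$ for $\alpha\leq\omega_1$, starting with $f_0=f$ and taking limits at limit ordinals. For each square $f_\alpha\to j$ in $S_{f_\alpha}$ we pull $j$ back to $Z_\alpha$. We let $Z_{\alpha+1}$ be the fiber product over $Z_\alpha$ of all these pullbacks, and $f_{\alpha+1}$ the induced map.

The map $Z_{\omega_1}\to Y$ lies in $(\llp J)^\perp$. The class of maps all of whose base changes lie in $\bE$ contains $J$, by Proposition \ref{p:universal}. It is closed under base change, composition and cofiltered limits over a fixed target. Hence it contains $Z_{\omega_1}\to Y$.

Finally, consider a square from $f_{\omega_1}$ to a map $E\to B$ in $J$. The pro-object $B$ is indexed by a countable set, and countable limits of sets commute with $\omega_1$-filtered colimits. So (P1) shows that $Z_{\omega_1}\to B$ factors through some $Z_\alpha$ with $\alpha<\omega_1$. The resulting square out of $f_\alpha$ factors through a member of $S_{f_\alpha}$, which provides a lift $Z_{\alpha+1}\to E$. Thus $f_{\omega_1}\in\llp J$.
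\end{proof}

\section{The Model Structure on $\Pro(\cC)$}\label{s:model}

In this section we prove the main theorem, compare it with Theorem \ref{t:BS}, and verify its hypothesis in the cases listed in the introduction.

\begin{thm}\label{t:model}
For a homotopically small weak fibration category $\cC$, the following are equivalent:
\begin{enumerate}
\item $\cC$ is tower small.
\item $\Pro(\cC)$ has a model structure with weak equivalences $\bW$ in which the maps of $\cF_0$ are fibrations.
\item $\Pro(\cC)$ has a model structure with weak equivalences $\bW$, cofibrations
$$\bC=\llp(\cN\cup(\cF\cap\cW)),$$
acyclic cofibrations
$$\bA=\llp(\cF_0\cup(\cF\cap\cW)),$$
and fibrations $\bF=\bA^\perp$.
\end{enumerate}
\end{thm}

\begin{proof}
We use throughout that $\bW=\bE$. Clearly (3) implies (2).

Assume (2). A null tower is a special $\cF_0$-map and a pro-equivalence, so by (P2) it is an acyclic fibration. Factor a given map $f$ as a cofibration followed by an acyclic fibration $e$. By the lifting axiom, every square from $f$ to a null tower factors through $f\to e$. This proves (1).

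Assume (1). The classes $\bW$, $\bC$ and $\bF$ are closed under composition and retracts, and $\bW$ has the two out of three property. We show first that
$$\bA=\bC\cap\bW.$$
Null towers are special $\cF_0$-maps, so $\bA\subseteq\bC$. Proposition \ref{p:weak_factor} gives $\bA\subseteq\bW$. Conversely, let $i\in\bC\cap\bW$ and $p\in\cF_0$. Regard $p$ as a constant fibrant tower. By Proposition \ref{p:approx}, every square $i\to p$ factors through a null tower, so it has a lift. Hence $i\in\bA$.

Since $\bC^\perp\subseteq\bF$, Proposition \ref{p:soa} factors every map as a cofibration followed by a map in $\bC^\perp\cap\bW\subseteq\bF\cap\bW$. For the other factorization, use Proposition \ref{p:weak_factor} to write $f=pe$ with $e\in\bW$ and $p\in(\llp\cF_0)^\perp\subseteq\bF$. Then write $e=qi$ with $i\in\bC$ and $q\in\bF\cap\bW$. We get $i\in\bC\cap\bW$ and $pq\in\bF$.

Acyclic cofibrations lift against fibrations by the definition of $\bF$. Finally, let $p\in\bF\cap\bW$, and write $p=qi$ with $i\in\bC$ and $q\in\bC^\perp\cap\bW$. Then $i\in\bA$, so $p$ is a retract of $q$ and lies in $\bC^\perp$.
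\end{proof}

\begin{prop}\label{p:compare}
Let $\cC$ be homotopically small.
\begin{enumerate}
\item If $\cC$ is pro-admissible, then it is tower small, and the model structures of Theorems \ref{t:model}(3) and \ref{t:BS} coincide.
\item If $\cC$ is right proper, that is, if $\cW$ is stable under base change along fibrations, then $\bA=\llp\cF$. Hence $\bF$ consists of the retracts of maps in $\Sp(\cF)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $\bW=\Lw(\cW)$, so the model structure of Theorem \ref{t:BS} satisfies Theorem \ref{t:model}(2). Null towers are acyclic fibrations in it, so $\bC=\llp(\cF\cap\cW)$. The two structures thus have the same cofibrations and weak equivalences.

(2) Clearly $\llp\cF\subseteq\bA$. Consider a square from a map $X\to Y$ in $\bA$ to a fibration $E\to B$ of $\cC$. Choose compatible weak equivalences $E\to E'$ and $B\to B'$ with $E'\to B'$ in $\cF_0$, and put $P=B\times_{B'}E'$. By right properness $E\to P$ is a weak equivalence. Since $X\to Y$ lifts against $\cF_0$, we get a map $Y\to P$ under $X$ and over $B$.

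Factor $E\to P\times_BE$ as a weak equivalence $E\to H$ followed by a fibration. Then $H\to P$ is an acyclic fibration, so $Y\to P$ lifts to a map $Y\to H$ under $X$. Its composite with $H\to E$ is the required lift. The last assertion follows from (P2), (P4) and the retract argument.
\end{proof}

We call a weak fibration category \emph{accessible} if $\cC$ is an accessible category, and $\cW$ and $\cF$ span accessible, accessibly embedded subcategories of $\cC^{[1]}$. Combinatorial model categories are examples (see \cite[Section A.2.6]{HTT}).

\begin{prop}\label{p:classes}
Each of the following is homotopically small and tower small:
\begin{enumerate}
\item An essentially small weak fibration category. In this case $\Pro(\cC)^{\op}$ is a combinatorial model category.
\item An accessible weak fibration category.
\item A cofibrantly generated model category in which the sources and targets of the generating cofibrations are small relative to the cofibrations.
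\item The opposite of a combinatorial model category.
\item A left proper model category. In this case $\bC=\llp(\cF\cap\cW)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), the classes $J$ and $\cF_0$ are essentially small and $\Pro(\cC)^{\op}$ is locally finitely presentable. This gives all the assertions.

We turn to homotopical smallness in the other cases. Suppose that for $M=\cF$ and $M=\cF\cap\cW$, the factorizations $A\to H\xrightarrow{M}B$ of each map have a small weakly initial set. Then any small set of objects can be enlarged to a small dense subcategory, by adding finite limits, factorizations and these sets countably many times. In a model category, the factorization and lifting axioms provide weakly initial sets with one element. In case (2), the inclusion $M\subseteq\cC^{[1]}$ is an accessible functor, so it satisfies the solution set condition \cite[Corollaries 2.37 and 2.45]{AR}. We obtain the required set by pulling a solution set back to $B$.

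For tower smallness in cases (2)--(4), let $\cK$ be the countable poset that indexes a tower of morphisms together with a witness for each transition square. Call the arrows $X'\to X$ and $K\to Y$ of these witnesses \emph{marked}. Let $\cD\subseteq\cC^{\cK}$ be the full subcategory of diagrams whose marked arrows are acyclic fibrations, and let $U$ be the functor on $\cD$ that forgets the witnesses. By Lemmas \ref{l:filler} and \ref{l:witness}, every tower in the image of $U$ is a pro-equivalence, and every null tower is in this image. By Remark \ref{r:countable} it suffices to show that $U$ satisfies the solution set condition.

(2) The subcategory $\cD$ is a countable intersection of preimages of $\cF\cap\cW$ under accessible functors. So $\cD$ and $U$ are accessible \cite[Corollary 2.37 and Remark 2.50]{AR}, and \cite[Corollary 2.45]{AR} applies.

(3) Let $F_a:\cC\to\cC^{\cK}$ be left adjoint to evaluation at $a$. A diagram lies in $\cD$ exactly when it is injective with respect to the maps
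$$F_aA\sqcup_{F_bA}F_bA'\to F_aA',$$
where $a\to b$ is marked and $A\to A'$ is a generating cofibration. Since $\cK$ is a poset, these maps are objectwise cofibrations, so they permit the small object argument. Given a tower, apply that argument to its left Kan extension to $\cK$. The result is a solution set with one element.

(4) In the combinatorial model category $\cC^{\op}$, choose an accessible functorial factorization $g=\rho_g\lambda_g$ into an acyclic cofibration and a fibration. A map $g$ is an acyclic cofibration if and only if there is $\sigma$ with $\sigma g=\lambda_g$ and $\rho_g\sigma=\id$. Consider the category of diagrams $\cK^{\op}\to\cC^{\op}$ equipped with such a $\sigma$ for each marked arrow. It is accessible, being built from inserters and equifiers \cite[2.72 and 2.76]{AR}, and its colimits are computed on underlying diagrams. So it is locally presentable, and its forgetful functor to sequences of morphisms of $\cC^{\op}$ has a right adjoint. The counit gives a solution set with one element.

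(5) Let $j=\{E_n\to B_n\}$ be a null tower and let $(X',K)$ be a witness for $j_{n+1}\to j_n$. Factor $X'\to K$ as a cofibration $X'\to K'$ followed by an acyclic fibration. By left properness, the map
$$w_n:E_{n+1}\sqcup_{X'}K'\to B_{n+1}$$
is a weak equivalence, and $j_{n+1}\to j_n$ factors through it. Hence $j\cong\{w_n\}$.

By (P3) we can now write $j=ri$, with $r\in\Sp(\cF\cap\cW)$ and $i$ isomorphic to a levelwise acyclic cofibration. Then $i\in\llp\cF$ lifts against $j$, so $j$ is a retract of $r$. Thus $\bC=\llp(\cF\cap\cW)$. Finally, factor a map $f$ by (P4) as a map in $\bC$ followed by some $e\in\Sp(\cF\cap\cW)$. Every square from $f$ to a null tower factors through $f\to e$.
\end{proof}

This completes the proof of Theorem \ref{t:intro}.

\begin{rem}
A weak right Quillen functor $G$, in the sense of \cite[Section 5]{BS}, preserves finite limits, fibrations and acyclic fibrations. It therefore preserves witnesses and null towers. So if $\Pro(G)$ has a left adjoint, the two form a Quillen pair for the model structures of Theorem \ref{t:model}(3).
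\end{rem}

\section{The Underlying $\infty$-Category}\label{s:infty}

In this section we identify the localization of $\Pro(\cC)$. We deduce the general case from the small one, where our model structure is always available.

\begin{thm}\label{t:infty}
For every weak fibration category $\cC$, the functor $\gamma$ induces an equivalence of $\infty$-categories
$$\bar\gamma:\Pro(\cC)[\Lw(\cW)^{-1}]\to\Pro(\cC_\infty).$$
\end{thm}

\begin{proof}
Write $\cM=\Pro(\cC)$, let $\cM_\infty$ be the source of $\bar\gamma$, and let $\iota:\cC\to\cM$ be the inclusion.

We first compute maps into an object $D\in\cC$. The presheaf $h_D:X\mapsto\gamma X(D)$ on $\cM$ inverts $\Lw(\cW)$. It is the left Kan extension along $\iota$ of the presheaf $\Map_{\cC_\infty}(-,D)$. Let $G$ be any presheaf of spaces on $\cM_\infty$. Then $\iota^*G$ descends to $\cC_\infty$. Restriction of presheaves along a localization is fully faithful, so adjunction and the Yoneda lemma give
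$$\Map(h_D,G)\simeq\Map(\Map_{\cC_\infty}(-,D),\iota^*G)\simeq G(D).$$
Thus $h_D$ is represented by $D$ on $\cM_\infty$, with universal element $\id_D$. In other words, $\bar\gamma$ induces equivalences
\begin{equation}\label{e:simple}
\Map_{\cM_\infty}(X,D)\simeq\Map(\gamma X,\gamma D).
\end{equation}

Now suppose that $\cC$ is small. By Propositions \ref{p:classes}(1) and \ref{p:closure}, $\cM^{\op}$ is a combinatorial model category with weak equivalences $\bE=\bW$, and $\cM_\infty$ is the localization of $\cM$ at this class. By \cite[Propositions 1.3.4.24 and 1.3.4.25]{HA}, homotopy limits in $\cM$ are limits in $\cM_\infty$, and every diagram in $\cM_\infty$ indexed by a small category is equivalent to one coming from $\cM$.

Since $\bE$ is closed under cofiltered limits, these limits are homotopy limits. So a pro-object $Y$ is the limit of its terms $Y_t$ in $\cM_\infty$, just as $\gamma Y$ is the limit of the $\gamma Y_t$. Together with \eqref{e:simple}, this shows that $\bar\gamma$ is fully faithful. Every object of $\Pro(\cC_\infty)$ is the limit of a diagram $d:T\to\cC_\infty$ with $T$ a directed set \cite[Section 5.3.1]{HTT}. Represent the image of $d$ in $\cM_\infty$ by a diagram $Z:T\to\cM$. Then $\gamma(\lim Z)\simeq\lim\gamma Z\simeq\lim d$, so $\bar\gamma$ is essentially surjective.

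A general $\cC$ is the union of its small full sub weak fibration categories $\cC_s$, and every small family of these has an upper bound. The category $\Pro(\cC)$ and the class $\Lw(\cW)$ are the corresponding filtered unions. Localization commutes with filtered colimits, so
$$\cC_\infty\simeq\colim_s(\cC_s)_\infty,\qquad\cM_\infty\simeq\colim_s\Pro((\cC_s)_\infty).$$
Because small families have upper bounds, colimits over $s$ commute with small limits of spaces, and every small diagram in $\cC_\infty$ comes from some $(\cC_s)_\infty$. The first fact shows that $\colim_s\Pro((\cC_s)_\infty)\to\Pro(\cC_\infty)$ is fully faithful, since mapping spaces of pro-objects are small limits of small colimits of mapping spaces. The second shows that it is essentially surjective.
\end{proof}

\section{Two Counterexamples}\label{s:examples}

In this section we show that pro-admissibility can fail, and that tower smallness does not follow from homotopical smallness.

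\subsection{Homological localizations of spaces}

Let $k$ be a field. Bousfield \cite{Bou} constructed a model structure on simplicial sets whose cofibrations are the monomorphisms and whose weak equivalences are the $k$-homology isomorphisms. It is left proper, so Theorem \ref{t:intro} applies to it.

\begin{prop}\label{p:rational}
If $k$ has characteristic different from $2$, this model category is not pro-admissible, and its pro-category has no strict model structure.
\end{prop}

\begin{proof}
Let $G$ be the group of finitely supported sequences of integers $(a_n)_{n\geq0}$, with product
$$(ab)_n=a_n+(-1)^{a_{n-1}}b_n\qquad(a_{-1}=0).$$
Let $G_n$ be the subgroup of sequences vanishing below $n$. The map $a\mapsto a_n$ is a surjective homomorphism $G_n\to\ZZ$ with kernel $G_{n+1}$, and $\bigcap_nG_n=1$.

We claim that $G_n\to\ZZ$ is a $k$-homology isomorphism. It suffices to prove this for the subgroups $G_n^m$ of sequences supported in $[n,m]$, since their union is $G_n$. We use descending induction on $n$, starting from $G_m^m=\ZZ$. In the extension $G_{n+1}^m\to G_n^m\to\ZZ$, the reduced homology of the kernel is one copy of $k$ in degree $1$, on which a generator of $\ZZ$ acts by $-1$. The homology of $\ZZ$ with these coefficients vanishes, so the Hochschild--Serre spectral sequence gives the claim.

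Let $Y=\{BG_n\}$. The maps $BG_n\to B\ZZ$ form a levelwise weak equivalence to a tower with constant transition maps, which is isomorphic to a point. Hence $Y\to *$ lies in $\Lw(\cW)$. If the model category were pro-admissible, the base point $*\to Y$ would lie in $\Lw(\cW)$ too. We show that it does not.

Otherwise, for some $s$, the square from $*\to BG_s$ to $*\to BG_0$ would factor through a $k$-homology isomorphism $w$. Then $BG_s\to BG_0$ would factor through the mapping cone $C$ of $w$, which is $k$-acyclic. The image $H$ of $\pi_1C$ in $G_0$ contains $G_s$, so there is a largest $n$ with $H\subseteq G_n$. The map $H\to G_n/G_{n+1}=\ZZ$ is then nonzero, contradicting $H_1(C;k)=0$.

In a strict model structure, every levelwise weak equivalence would be a weak equivalence, since (P3) factors it as a levelwise acyclic cofibration followed by a special acyclic fibration. So the levelwise cofibration $*\to Y$ would be an acyclic cofibration. This is impossible, because $\llp\cF\subseteq\Lw(\cW)$.
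\end{proof}

\subsection{A homotopically small category with no model structure}

\begin{prop}\label{p:large}
There is a homotopically small weak fibration category $\cC$, in which every map is a fibration, with the following property. No model structure on $\Pro(\cC)$ has a class of weak equivalences that contains $\Lw(\cW)$ and meets $\cC$ in $\cW$. Moreover, $\cC$ is not tower small.
\end{prop}

\begin{proof}
We describe $\cA=\cC^{\op}$ and work in $\Ind(\cA)$. Fix a prime $p$ and let $R=\ZZ_{(p)}$. By a \emph{module} $M$ we mean an $R$-module $M_*$ together with, for each small ordinal $\alpha$, an $R$-module $M_\alpha$ and an $R$-linear map $\varphi_\alpha:M_*\otimes\QQ\to M_\alpha$. Define modules $P$ and $V^\alpha$ by
$$P_*=R,\qquad P_\alpha=\QQ,\qquad\varphi_\alpha=\id,$$
and by $V^\alpha_\alpha=R$, with all other components zero. Then $\Hom(P,M)=M_*$ and $\Hom(V^\alpha,M)=M_\alpha$.

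For a small set $S$ of ordinals, let $\cB_S$ be the category of modules with $\varphi_\alpha$ invertible for $\alpha\notin S$. It is a locally small abelian category, with kernels and small colimits computed componentwise. The modules $P$ and $V^\alpha$, for $\alpha\in S$, are compact projective generators. Let $\cA_S\subseteq\cB_S$ consist of the finitely presented objects, and put $\cA=\bigcup_S\cA_S$. Then $\Ind(\cA)=\bigcup_S\cB_S$.

Let $\cW$ consist of the maps of $\cA$ inverted by $M\mapsto M/pM$. This functor preserves pushouts, so $\cC=\cA^{\op}$ is a weak fibration category when every map is taken to be a fibration.

We check that each $\cA_S^{\op}$ is dense, which shows that $\cC$ is homotopically small. The condition for $\cF$ is trivial. For the other one, let $A\xrightarrow{w}H\to B$ be given, with $A,B\in\cA_S$ and $w\in\cW$. The cokernel of $w$ is finitely generated and $p$-divisible. By Nakayama's lemma its component at $*$ vanishes. Its other components are then finitely generated over $R$, and vanish as well. So $w$ is surjective and has a finitely generated kernel. This kernel lies in
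$$K_0=\ker(A\to A/pA\oplus B)\in\cB_S,$$
and hence in a subobject $K'\subseteq K_0$ that is finitely generated in $\cB_S$. Now $H\to B$ factors through $A/K'\in\cA_S$, and $A\to A/K'$ is in $\cW$, as required.

Suppose that $\Ind(\cA)$ has a model structure whose weak equivalences contain the levelwise ones and meet $\cA$ in $\cW$. Call $M$ \emph{acyclic} if $0\to M$ is a weak equivalence. Neither $P$ nor any $V^\alpha$ is acyclic. Factor $0\to P$ as an acyclic cofibration $0\to Z$ followed by a fibration $g:Z\to P$. If $g_*\neq0$, then the image of $g$ is $p^nP\cong P$ for some $n$. The projective module $P$ would then be a retract of $Z$, and hence acyclic. So $g_*=0$. Since $Z$ lies in some $\cB_S$, we can choose $\alpha$ with $g_\alpha=0$.

Let $U\subseteq P$ be the submodule with $U_\alpha=\QQ$ and all other components zero. It is the colimit of $V^\alpha\xrightarrow{p}V^\alpha\xrightarrow{p}\cdots$. The maps $V^\alpha\to V^\alpha/pV^\alpha$ exhibit $U\to0$ as a levelwise weak equivalence, so $U$ is acyclic. Factor $0\to U$ as an acyclic cofibration $0\to U'$ followed by an acyclic fibration $q:U'\to U$. The composite $U'\to U\subseteq P$ lifts along $g$, which forces $q=0$. The base change of $q$ along the inclusion $V^\alpha\subseteq U$ is therefore an acyclic fibration $U'\to V^\alpha$. So $V^\alpha$ is acyclic, a contradiction.

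Finally, the maps of $\bW$ are inverted by $M\mapsto M/pM$, so $\bW$ meets $\cC$ in $\cW$. By Theorem \ref{t:model}, $\cC$ is not tower small.
\end{proof}

\begin{rem}
The category in Proposition \ref{p:large} is not complete. We do not know whether every complete and cocomplete model category is tower small.
\end{rem}

\begin{thebibliography}{BHH}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem[AM]{AM} M. Artin and B. Mazur, \emph{\'Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem[Bar]{Bar} I. Barnea, \emph{The two out of three property in ind-categories and a convenient model category of spaces}, Theory Appl. Categ. 32 (2017), 620--651.

\bibitem[BHH]{BHH} I. Barnea, Y. Harpaz and G. Horel, \emph{Pro-categories in homotopy theory}, Algebr. Geom. Topol. 17 (2017), 567--643.

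\bibitem[BS]{BS} I. Barnea and T. M. Schlank, \emph{A projective model structure on pro-simplicial sheaves, and the relative \'etale homotopy type}, Adv. Math. 291 (2016), arXiv:1109.5477.

\bibitem[BS2]{BS2} I. Barnea and T. M. Schlank, \emph{A new model for pro-categories}, J. Pure Appl. Algebra 219 (2015), arXiv:1406.6229.

\bibitem[BS3]{BS3} I. Barnea and T. M. Schlank, \emph{Model structures on ind-categories and the accessibility rank of weak equivalences}, Homology Homotopy Appl. 17 (2015), arXiv:1407.1817.

\bibitem[Bek]{Bek} T. Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447--475.

\bibitem[BM]{BM} T. Blom and I. Moerdijk, \emph{Simplicial model structures on pro-categories}, arXiv:2009.07539.

\bibitem[Bou]{Bou} A. K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.

\bibitem[Bro]{Bro} K. S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. 186 (1973), 419--458.

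\bibitem[CHK]{CHK} C. Cassidy, M. H\'ebert and G. M. Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A 38 (1985), 287--329.

\bibitem[Cho]{Cho} B. Chorny, \emph{A generalization of Quillen's small object argument}, J. Pure Appl. Algebra 204 (2006), arXiv:math/0401424.

\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Stud. Adv. Math. 180, Cambridge Univ. Press, 2019.

\bibitem[EH]{EH} D. A. Edwards and H. M. Hastings, \emph{\v{C}ech and Steenrod homotopy theories with applications to geometric topology}, Lecture Notes in Math. 542, Springer, 1976.

\bibitem[Hen]{Hen} S. Henry, \emph{Algebraic models of homotopy types and the homotopy hypothesis}, arXiv:1609.04622.

\bibitem[Isa]{Isa} D. C. Isaksen, \emph{Strict model structures for pro-categories}, Progr. Math. 215, Birkh\"auser, 2004, 179--198.

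\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\end{thebibliography}

\end{document}
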